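\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\G{\mathbb{G}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\sP{\mathsf{P}}
\def\sE{\mathsf{E}}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}

\begin{document}
\title{Sharp asymptotics of small positive values for supercritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n:n\geq 0)$ be a supercritical branching process in an i.i.d.\ random environment which may become extinct. Bansaye and B\"oinghoff proved that $\frac1n\log\P(Z_n=j\,|\,Z_0=i)$ has a limit $-\varrho$. We give an equivalent of this probability for general offspring distributions. Three regimes appear, in which it is of order $e^{-\varrho n}$, $n^{-1/2}e^{-\varrho n}$ and $n^{-3/2}e^{-\varrho n}$. \\
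When the probability of having no child is bounded away from $1$, the first regime requires no further assumption. We find the necessary and sufficient condition, of $L\log^2L$ type, for the two others. Lattice environments and stable domains of attraction are also treated. Examples show that the regime is not determined by the associated random walk.
\end{abstract}

\section{Introduction}
Branching processes in random environment (BPREs) were introduced in \cite{SW,AK}. The individuals of a generation reproduce independently with a common offspring distribution, which is drawn afresh at each time step. A supercritical population which survives is typically exponentially large. We study the rare event that it has a fixed size $j\geq1$ in a late generation $n$.

For a Galton-Watson process with generating function $f$ and extinction probability $p_e>0$, the probability of this event is equivalent to a constant times $f'(p_e)^n$, see \cite[Chapter I.11]{AN}. In random environment, Bansaye and B\"oinghoff \cite{BB} proved that it has an exponential rate $\varrho$. This rate enters the lower large deviations of the process \cite{BB2}. They computed $\varrho$ for linear fractional offspring distributions and found a phase transition, similar to the one observed by Hutzenthaler \cite{Hu} for branching diffusions.

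Equivalents have since been obtained in two situations. B\"oinghoff \cite{Bo} treated two of the three regimes in the linear fractional case, and expected his results to remain qualitatively true for other distributions. Grama, Liu and Miqueu \cite{GLM} treated the processes in which every individual has at least one child, and stated the general case as an open problem. Related works concern sharp lower deviations in the first deviation zone \cite{Sh} and processes conditioned to die out late \cite{Af1,Af2}.

In this paper, we deal with general offspring distributions and allow extinction. For instance, suppose that the probability of having no child is bounded away from $1$, that the environment is non-lattice and that an $L\log^2L$ moment is finite. Then
\[
\P(Z_n=j\,|\,Z_0=i)\sim h(i)\nu(j)\,n^{-\theta}e^{-\varrho n},\qquad \theta\in\{0,\tfrac12,\tfrac32\},
\]
for the same $i,j$ as in \cite{BB}, where $h$ and $\nu$ are positive eigenvectors of the transition matrix.

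The results are stated in Section \ref{results}. Section \ref{decomp} describes a decomposition of the paths at their visits to a fixed state. The first regime is treated in Section \ref{strong} and the two others in Section \ref{critical}. Section \ref{rate} compares $\varrho$ with the rate function of the environment. Section \ref{necessity} shows that our moment condition is necessary, and Section \ref{examples} contains three examples. \\

Let us fix the notation. Let $Q$ be a random probability measure on $\{0,1,2,\ldots\}$, with generating function $f$ and mean $m=f'(1)\in(0,\infty)$. The environment $\mathcal E=(Q_1,Q_2,\ldots)$ consists of i.i.d.\ copies of $Q$, with generating functions $f_1,f_2,\ldots$, and
\[
\E\big[s^{Z_n}\,\big|\,\mathcal E,Z_0,\ldots,Z_{n-1}\big]=f_n(s)^{Z_{n-1}}\qquad(0\leq s\leq 1).
\]
We write $\P_z$ when $Z_0=z$, and $\sP_z$, $\sE_z$ for the probability and the expectation given $\mathcal E$. We put $f_{k,n}:=f_{k+1}\circ\cdots\circ f_n$. The \textbf{associated random walk} $S$ starts from $0$ and has increments $X_n:=\log f_n'(1)$, which are copies of $X:=\log m$. Let $L_n:=\min(S_0,\ldots,S_n)$ and
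\[
\varphi(\lambda):=\E[e^{-\lambda X}],\qquad \gamma:=\inf_{\lambda\geq0}\varphi(\lambda),\qquad \Lambda(0):=-\log\gamma\in[0,\infty].
\]
Thus $\Lambda(0)$ is the rate of decrease of $\P(S_n\leq0)$. We also use the truncated means
\[
m(x):=\sum_{k\geq0}(k\wedge x)\,Q(k)\quad(x\geq1),\qquad p:=m(1)=1-Q(0).
\]
Throughout the paper, we assume that $\E[X]>0$ and $\P(Q(0)>0)>0$. The letters $c,C$ denote positive finite constants which may change from line to line.

\section{Three regimes for the probability of staying small but alive}\label{results}
As in \cite{BB}, let $\mathcal I:=\{j\geq1:\P(Q(0)>0,Q(j)>0)>0\}$ and $z_0:=\min\mathcal I$. Let $\cC=Cl(\mathcal I)$ be the set of positive integers which $Z$ can reach from $\mathcal I$. Theorem 2.1 of \cite{BB} states that
\[
\varrho:=-\lim_{n\to\infty}\tfrac1n\log\P_i(Z_n=j)\in[0,\infty)
\]
exists and is the same for all $i,j\in\cC$. We will see in Proposition \ref{proprate} that $\varrho\leq\Lambda(0)$ always holds. We say that $Z$ is
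\begin{itemize}
\item \emph{strongly supercritical} if $\varrho<\Lambda(0)$,
\item \emph{intermediately supercritical} if $\varrho=\Lambda(0)$ and $\sum_n e^{\varrho n}\P_{z_0}(Z_n=z_0)=\infty$,
\item \emph{weakly supercritical} if $\varrho=\Lambda(0)$ and $\sum_n e^{\varrho n}\P_{z_0}(Z_n=z_0)<\infty$.
\end{itemize}
Let $\tau:=\inf\{n\geq1:Z_n=z_0\}$. By (\ref{FR}) below, these three cases occur according as $\E_{z_0}[\gamma^{-\tau};\tau<\infty]$ is larger than, equal to, or smaller than $1$.

In the first regime, we only need a negative moment of $p$.
\begin{ann}\label{A1}
There is $\lambda>0$ such that $\varphi(\lambda)<e^{-\varrho}$ and $\E[p^{-\lambda}]<\infty$.
\end{ann}
In the two other regimes, we tilt the environment so that it becomes critical.
\begin{ann}\label{A2}
(a) There is $\beta>0$ such that $\E[Xe^{-\beta X}]=0$. Then $\gamma=\varphi(\beta)$, and we denote by $\bP$ the law of the BPRE whose environment is i.i.d.\ with
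\[
\bP(Q\in\cdot)=\gamma^{-1}\E[e^{-\beta X};Q\in\cdot\,].
\]
(b) For some $a_n>0$, the sequence $S_n/a_n$ converges under $\bP$ to a nondegenerate stable law with index $\alpha\in(1,2]$. If $\bE[X^2]<\infty$, we take $a_n=\sqrt n$. \\
(c) With $\psi(x):=m(x)^{-\beta}-m^{-\beta}$,
\[
\E\Big[p^{-\beta}\log\frac ep+\int_1^\infty\psi(x)\log\Big(\frac{ex}p\Big)\frac{dx}x\Big]<\infty .
\]
\end{ann}
We call $X$ \emph{lattice} if $X\in\omega+d\Z$ a.s.\ for some $\omega\in\R$ and $d>0$. In that case $d$ is chosen maximal.

\begin{theo}\label{main}
The following holds for all $i,j\in\cC$ as $n\to\infty$.

(i) If $Z$ is strongly supercritical and Assumption \ref{A1} holds, then for some $c>0$,
\[
\P_i(Z_n=j)=h(i)\nu(j)\,e^{-\varrho n}\big(1+O(e^{-cn})\big).
\]

(ii) If $Z$ is intermediately supercritical and Assumption \ref{A2} holds, then
\[
\P_i(Z_n=j)\sim h(i)\nu(j)\,\frac{a_n}{n}\,e^{-\varrho n}.
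\]

(iii) If $Z$ is weakly supercritical, Assumption \ref{A2} holds and $X$ is non-lattice, then
\[
\P_i(Z_n=j)\sim h(i)\nu(j)\,\frac{1}{na_n}\,e^{-\varrho n}.
\]
If $X$ is lattice, the same is true with $h(i)\nu(j)$ replaced by $\Phi_{ij}(n\omega)$, where $\Phi_{ij}$ is a positive continuous function with period $d$.

In each case, $h$ and $\nu$ are positive and finite on $\cC$ and satisfy
\[
\sum_{j\in\cC}\P_i(Z_1=j)h(j)=e^{-\varrho}h(i),\qquad \sum_{i\in\cC}\nu(i)\P_i(Z_1=j)=e^{-\varrho}\nu(j).
\]
\end{theo}

In the strongly supercritical case, long excursions above small values are exponentially less likely than staying small. Then $\varrho$ is the root of $\E_{z_0}[e^{\varrho\tau};\tau<\infty]=1$. In the two other cases, we prove that an excursion of length $n$ has a probability of order $\gamma^n/(na_n)$, as for the random walk $S$. The main step is a comparison with a weakly subcritical BPRE.

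The next result helps to identify the regime. Its first part was proved in \cite[Proposition 2.2]{BB} under additional moment and non-lattice conditions.

\begin{prop}\label{proprate}
(i) We have $\varrho\leq\Lambda(0)$.

(ii) If $\P(X\geq0)=1$ and $\E[1/p]<\infty$, then $Z$ is strongly supercritical.

(iii) If $(f')^{-1/2}$ is a.s.\ convex on $(0,1]$ and $\E[Xe^{-\beta X}]=0$ for some $\beta\in(0,1)$, then $Z$ is weakly supercritical. In particular, $\varrho=-\log\E[e^{-\beta X}]$.
\end{prop}
Part (iii) applies to Poisson, binomial and linear fractional offspring distributions.

We now consider the case when $Q(0)$ is bounded away from $1$, as in Assumption 1 of \cite{BB}. Here we know exactly when the conclusions of Theorem \ref{main} hold.

\begin{theo}\label{sharp}
Assume that $p\geq\delta$ a.s.\ for some constant $\delta>0$.

(i) If $\varrho<\Lambda(0)$, then Assumption \ref{A1} holds.

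(ii) If $\varrho=\Lambda(0)$, then Assumptions \ref{A2} (a) and (b) hold with $a_n=\sqrt n$, and Assumption \ref{A2} (c) reads
\begin{equation}\label{cond}
\int_1^\infty\E\big[m(x)^{-\beta}-m^{-\beta}\big]\,\frac{\log x}{x}\,dx<\infty .
\end{equation}
This condition is necessary and sufficient for $e^{\varrho n}\P_{z_0}(Z_n=z_0)$ to be of order $n^{-1/2}$ or of order $n^{-3/2}$. It is satisfied as soon as
\begin{equation}\label{LlogL}
\E\Big[\sum_{k\geq1}\frac{kQ(k)}{m}\Big(\log^+\frac km\Big)^2\Big]<\infty .
\end{equation}
\end{theo}

By Jensen's inequality, Assumptions 1 and 2 of \cite{BB} imply (\ref{LlogL}). For linear fractional distributions with $p\geq\delta$, the results of \cite{Bo} and Proposition \ref{proprate} (iii) show that the regime is given by the sign of $\E[Xe^{-X}]$, in agreement with the terminology of \cite{BB,Bo}. No criterion in terms of $X$ alone exists in general: in Example 1, the three regimes occur for the same law of $X$. Examples 2 and 3 show that Theorem \ref{main} is false if one drops (\ref{cond}), or the moment of $p$ in Assumption \ref{A1}.

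Let us mention what is not covered. We give no closed formula for $\varrho$ in the strongly supercritical case. When $p$ has few negative moments, both of our assumptions may fail. In particular, the linear fractional results of \cite{Bo}, which need only logarithmic moments of $p$ under a tilted law, are not entirely contained in ours.

\section{Decomposition at the visits to $z_0$}\label{decomp}
The arguments of this section belong to the classical theory of nonnegative matrices \cite{VJ}. Let $P(i,j):=\P_i(Z_1=j)$ for $i,j\in\cC$. For $z\in\mathcal I$, we have $P(k,z)\geq\E[Q(z)Q(0)^{k-1}]>0$. Thus $P$ is irreducible, and every state leads to $z_0$ in one step. The set $\cC$ is infinite because $\P(m>1)>0$. We put
\[
R:=e^\varrho,\quad U_n:=P^n(z_0,z_0),\quad F_n(i,j):=\P_i(Z_n=j,\tau\geq n),\quad \hat F_{ij}(s):=\sum_{n\geq1}F_n(i,j)s^n,
\]
where $F_0:=0$, and we write $\hat F:=\hat F_{z_0z_0}$. The sequence $U_n$ is supermultiplicative, so $R^nU_n\leq1$. The series $\sum_nU_ns^n=\sum_r\hat F(s)^r$ has radius of convergence $R$. Hence
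\begin{equation}\label{FR}
\hat F(R)\leq1,\qquad \hat F(s)>1\ \text{ for } s>R,\qquad \sum_nR^nU_n=\infty\iff\hat F(R)=1 .
\end{equation}
Cutting a path at its first and last visits to $z_0$ among the times $1,\ldots,n-1$ gives, for $n\geq1$,
\begin{equation}\label{firstlast}
P^n(i,j)=F_n(i,j)+\sum_{k+l+r=n}F_k(i,z_0)\,U_l\,F_r(z_0,j).
\end{equation}

Let $A\subset\cC$ be a finite set containing $z_0$ and let $T$ be a nonnegative matrix on $\cC$. For $i,j\in A$ and $n\geq1$, we denote by $T^A_n(i,j)$ the total $T$-weight of the paths of length $n$ from $i$ to $j$ whose intermediate states avoid $A$. We set $T^A_0:=0$. Let $\Pi$ be the diagonal matrix on $A$ with entries $1_{i\neq z_0}$, and let $*$ be the convolution in $n$. Then, on $A\times A$,
\begin{equation}\label{excursions}
(T^n)_{n\geq0}=\sum_{r\geq0}(T^A)^{*r},\qquad (F_n)_{n\geq0}=\sum_{r\geq0}(P^A\Pi)^{*r}*P^A .
\end{equation}

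\begin{lemma}\label{basic}
(i) If $s>0$ and $\hat F(s)<\infty$, then $\hat F_{ij}(s)<\infty$ for all $i,j\in\cC$.

(ii) The numbers
\[
h_*(i):=\hat F_{iz_0}(R),\qquad \nu_*(j):=\sum_{n\geq0}R^n\P_{z_0}(Z_n=j,\tau>n)
\]
are positive and finite, and $R\nu_*P\leq\nu_*$. If $\hat F(R)=1$, then $\nu_*(j)=\hat F_{z_0j}(R)$, $R\nu_*P=\nu_*$ and $RPh_*=h_*$. If $R>1$ and $\E|\log p|<\infty$, then $\sum_j\nu_*(j)=\infty$.

(iii) Assume that $\P(X\leq0,Q(1)<1)>0$, and let $s\in(0,1)$. There are $l\geq1$ and $c>0$ such that $P^l(z,z_0)\geq cs^z$ for all $z\in\cC$. The series $G(s):=\sum_z\nu_*(z)s^z$ converges, and
\begin{equation}\label{superG}
R\,\E\big[G(f(s))-G(f(0))\big]\leq G(s),\qquad R\,\E\big[f'(s)G'(f(s))\big]\leq G'(s).
\end{equation}
\end{lemma}
\begin{proof}
(i) For $i\neq z_0$, there is $k$ with $F_k(z_0,i)>0$, and $F_{k+n}(z_0,z_0)\geq F_k(z_0,i)F_n(i,z_0)$. For $j\neq z_0$, we have $F_{n+1}(i,z_0)\geq F_n(i,j)P(j,z_0)$.

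(ii) By the Markov property, $R\nu_*P(j)=\hat F_{z_0j}(R)$. This is $\nu_*(j)$ if $j\neq z_0$, and it is $\hat F(R)\leq1=\nu_*(z_0)$ if $j=z_0$. Similarly, $h_*(i)=RP(i,z_0)+R\sum_{j\neq z_0}P(i,j)h_*(j)$. Together with (i), this proves the first two claims. Finally, $\P_{z_0}(Z_n>0)\leq R^{-n}\sum_j\nu_*(j)$. When $\E|\log p|<\infty$, the process survives with positive probability by \cite[Theorem 3.1]{SW}, which we apply to truncated offspring if $\E[X]=\infty$. The last claim follows.

(iii) Condition all the environments on $\{X\leq0,Q(1)<1\}$. Then $Q(0)>0$ a.s., so that the positive states are transient. Moreover $Z$ is a nonnegative supermartingale, hence it dies out. This shows that $\P(f_{0,l-1}(0)\geq s)>0$ for some $l$. If this event occurs and $Q_l(0)Q_l(z_0)>0$, then $\sP_1(Z_l=z_0)>0$ and
\[
\sP_z(Z_l=z_0)\geq\sP_1(Z_l=z_0)f_{0,l}(0)^{z-1}\geq \sP_1(Z_l=z_0)s^z .
\]
Taking expectations gives the lower bound. Thus $cG(s)\leq\nu_*P^l(z_0)<\infty$. To get (\ref{superG}), multiply $R\nu_*P(j)\leq\nu_*(j)$ by $s^j$ or by $js^{j-1}$ and sum over $j$.
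\end{proof}

\section{Proof of Theorem \ref{main} (i): the strongly supercritical case}\label{strong}
We start with an estimate for one generation, which is also used in the next section.
\begin{lemma}\label{onestep}
(i) Let $1\leq t\leq zp$ and $\mu:=(1-\frac12t^{-1/8})\,m(\sqrt t)$. Then $\sP_z(Z_1<z\mu)\leq\exp(-t^{1/4}/8)$.

(ii) If $\lambda>0$ and $\E[p^{-\lambda}]<\infty$, then $\limsup_{z\to\infty}\E_z[(z/Z_1)^\lambda;Z_1>0]\leq\varphi(\lambda)$.
\end{lemma}
\begin{proof}
Truncate the offspring numbers at $\sqrt t$. Then $Z_1/\sqrt t$ is bounded below by a sum of independent variables with values in $[0,1]$, whose mean is $M=zm(\sqrt t)/\sqrt t\geq\sqrt t$. By Chernoff's bound, this sum is less than $(1-\eta)M$ with probability at most $\exp(-\eta^2M/2)$. This gives (i).

If $t=zp\geq1$, we deduce that
\[
\sE_z\big[(z/Z_1)^\lambda;Z_1>0\big]\leq\mu^{-\lambda}+p^{-\lambda}t^\lambda\exp(-t^{1/4}/8).
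\]
The right-hand side is at most $Cp^{-\lambda}$ and tends to $m^{-\lambda}$ as $z\to\infty$. If $zp<1$, the left-hand side is at most $z^\lambda\leq p^{-\lambda}$. Dominated convergence yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $g(z):=z^{-\lambda}$ and $\varphi(\lambda)<\theta<1/R$. By Lemma \ref{onestep}, $Pg\leq\theta g$ outside a finite set $A\ni z_0$. Therefore $P^A_n(i,j)g(j)\leq\theta^{n-1}Pg(i)$, and the finite matrix $M(s):=\sum_ns^nP^A_n$ is continuous on $[0,1/\theta)$.

By (\ref{excursions}) and Lemma \ref{basic} (i), the series $\sum_r(M(R)\Pi)^r$ converges. So the spectral radius of $M(R)\Pi$ is less than $1$. The same is true of $M(s)\Pi$ for some $s>R$. Using (\ref{excursions}) and Lemma \ref{basic} (i) again, all the $\hat F_{ij}(s)$ are finite. In particular $\hat F$ is continuous at $R$, and (\ref{FR}) gives $\hat F(R)=1$.

Since $F_1(z_0,z_0)>0$, the only zero of $1-\hat F$ in the closed disc of radius $R$ is $R$, and it is simple. By (\ref{firstlast}), the generating function of $(P^n(i,j))_{n\geq1}$ is
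\[
\hat F_{ij}+\frac{\hat F_{iz_0}\hat F_{z_0j}}{1-\hat F}.
\]
It is thus meromorphic in a larger disc, which does not depend on $i,j$, with a single pole at $R$. Subtracting the polar part gives the result, with $h=h_*$ and $\nu=\nu_*/(R\hat F'(R))$.
\end{proof}

\section{Proof of Theorem \ref{main} (ii) and (iii): the case $\varrho=\Lambda(0)$}\label{critical}
In this section Assumption \ref{A2} holds. Let $W_n:=Z_ne^{-S_n}/Z_0$. We introduce two matrices on $\cC$,
\[
K(z,z'):=\bE_z[W_1^{-\beta};Z_1=z'],\qquad J(z,z'):=\bE_z[W_1^{1/2};Z_1=z'].
\]
Their powers are
\begin{equation}\label{powers}
K^n(i,j)=\gamma^{-n}(i/j)^\beta P^n(i,j),\qquad J^n(i,j)=\bE_i[W_n^{1/2};Z_n=j].
\end{equation}
Up to a normalization and a conjugation, $J$ is the transition matrix of a weakly subcritical BPRE. Its powers can be bounded by first moment arguments, which is not the case for $K$. We show that $K-J$ is the sum of a small matrix and a finitely supported one. The problem then becomes finite-dimensional.

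We put $b_n:=1/(na_n)$ and $b_0:=1$. This sequence is summable and regularly varying with index $-1-1/\alpha>-2$. By Potter's bounds \cite{BGT},
\begin{equation}\label{potter}
b_k\leq Cr^2b_n\qquad\text{whenever}\quad (n+1)/r\leq k+1\leq n+1 .
\end{equation}

\subsection{Preliminaries on random walks}
Only parts (a) and (b) of Assumption \ref{A2} are used here. Let
\[
\mu_n^+:=\bP(S_n\in\cdot\,,L_n\geq0),\qquad\mu_n^-:=\bP(-S_n\in\cdot\,,S_1<0,\ldots,S_n<0).
\]
By duality, $\mu^\pm:=\sum_{n\geq0}\mu_n^\pm$ are the renewal measures of the ladder heights \cite[Chapter XII]{Fe}. In particular, they give bounded mass to the intervals of length $1$. We set $V^\pm(u):=\mu^\pm([0,u])$, which is $0$ for $u<0$. Cutting the walk at its first minimum gives, for $u\geq0$,
\begin{equation}\label{WH}
\bE[g(u+S_n);u+L_n\geq0]=\sum_{k+l=n}\iint1_{w\leq u}\,g(u-w+w')\,\mu_k^-(dw)\mu_l^+(dw').
\end{equation}
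Let $\ell_n$ be the Lebesgue measure in the non-lattice case, and $d$ times the counting measure on $n\omega+d\Z$ in the lattice case. We use the local limit theorems of Gnedenko and Stone \cite[Section 8.4]{BGT}. They give $\sup_v\bP(S_n\in[v,v+1])\leq C/a_n$, and $a_n\bE[g(S_n)]-c_0\int g\,d\ell_n\to0$ for piecewise continuous $g$ with compact support, where $c_0>0$. Finally, let
\[
\kappa_n(u,v):=\bP(u+L_n\geq0,\ u+S_n\in[v,v+1])\qquad(u\geq0,\ v\in\R).
\]
The next lemma is essentially known, see \cite[Section 2.1]{ABKV}. We give a proof which includes all lattice walks. It applies to $-S$ as well.

\begin{lemma}\label{walk}
(i) We have $\kappa_n(u,v)\leq C(1+u)(1+v^+)b_n$ and $\sum_n\kappa_n(u,v)\leq C(1+u\wedge v^+)$.

(ii) Let $u\geq0$, and let $g$ be continuous on $[0,\infty)$ with $\sum_{y\geq1}y\sup_{[y-1,y]}|g|<\infty$. Then
\[
b_n^{-1}\bE[g(u+S_n);u+L_n\geq0]-c_0V^-(u)\int (gV^+)(u+y)\,\ell_n(dy)\longrightarrow0 .
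\]
\end{lemma}
\begin{proof}
(i) Split the walk into three parts of nearly equal lengths. On the event considered, the first part stays above $-u$ and the time reversal of the last part stays below $v+1$. By \cite[Lemma 2.1]{AGKV}, applied to $S$ and $-S$, the product of these two probabilities is at most $C(1+u)(1+v^+)/n$. Given these two parts, the middle increment must fall in a prescribed interval of length $1$, which has probability at most $C/a_n$. For the second bound, sum (\ref{WH}) over $n$ with $g=1_{[v,v+1]}$. Then $w\leq u$ and $w'\leq v+1$, and each of these variables confines the other one to an interval of length $1$.

(ii) By (i), we may assume that $g$ has compact support. Differentiating the Spitzer-Baxter identities \cite[Section XVIII.3]{Fe} gives
\[
n\mu_n^+=\sum_{r=1}^n\bP(S_r\in\cdot\,,S_r\geq0)*\mu^+_{n-r},\qquad n\mu_n^-=\sum_{r=1}^n\bP(-S_r\in\cdot\,,S_r<0)*\mu^-_{n-r},
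\]
where $*$ is here the convolution of measures. Multiplying (\ref{WH}) by $n=k+l$, we see that $n\,\bE[g(u+S_n);u+L_n\geq0]$ equals
\[
\sum_{k+l+r=n,\ r\geq1}\ \iint1_{w\leq u}\,\bE[g(u-w+w'+S_r);S_r\geq w-u]\,\mu_k^-(dw)\mu_l^+(dw').
\]
Only bounded values of $w,w'$ contribute, so each term is at most $Cb_kb_l/a_r$. The terms with $r\leq n/2$ add up to $O(nb_n/a_n)=o(1/a_n)$. For fixed $k,l,w,w'$, the local limit theorem shows that $a_n$ times the expectation is $c_0\int g(u+y)1_{w'\leq u+y}\,\ell_n(dy)+o(1)$. In the lattice case, we have used that $w'-w\in(k+l)\omega+d\Z$. We conclude by dominated convergence.
\end{proof}

For an integer $x\geq1$, let $E_n^x:=\{L_n\geq-x,\ S_n\leq x\}$.
\begin{lemma}\label{insertion}
Let $\chi(Q,y)\geq0$ be nonincreasing in $y\geq0$, and assume that
\[
\|\chi\|:=\bE\Big[\sum_{y=0}^\infty(1+y+X^-)\chi(Q,y)\Big]<\infty.
\]
Put $t_{k,n}:=\bE[\chi(Q_k,x+S_k);E_n^x]$. Then
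\[
\sum_{k=1}^nt_{k,n}\leq C_x\|\chi\|b_n,\qquad\lim_{M\to\infty}\limsup_{n\to\infty}\ b_n^{-1}\sum_{k=M}^{n-M}t_{k,n}=0 .
\]
\end{lemma}
\begin{proof}
We condition on $Q_k$ and decompose according to $y=\lfloor x+S_k\rfloor$:
\[
t_{k,n}\leq\bE\Big[\sum_{y\geq0}\chi(Q,y)\,\kappa_{k-1}(x,y-X)\sum_{v=0}^{2x}\kappa_{n-k}(y+1,v)\Big].
\]
Fix $Q$ and $y$, and sum the product of the last two factors over $k$. We apply the first bound of Lemma \ref{walk} (i) to the factor with the longer time, and the second bound to the other one. The sum is at most $C_x(1+y+X^-)b_n$, which gives the first claim. Applying the first bound to both factors, the sum over $M\leq k\leq n-M$ is at most $C_x(1+y+X^-)^2b_n\sum_{k\geq M-1}b_k$. The second claim follows by dominated convergence in $(Q,y)$.
\end{proof}

\subsection{A convolution algebra}
In the lattice case, let $\G$ be the closure of $\{n\omega:n\geq0\}$ in $\R/d\Z$. In the non-lattice case, we put $\omega:=0$ and $\G:=\{0\}$. Let $\cA$ be the vector space of the sequences $x=(x_n)_{n\geq0}$ such that
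\[
x_n=\big(\Phi_x(n\omega)+o(1)\big)b_n
\]
for some continuous function $\Phi_x$ on $\G$. We use the same notation for matrices, entry by entry. The following lemma is in the spirit of \cite{CNW}.

\begin{lemma}\label{algebra}
(i) If $x^{(M)}\in\cA$ and $\limsup_n|x_n-x_n^{(M)}|/b_n\to0$ as $M\to\infty$, then $x\in\cA$ and $\Phi_{x^{(M)}}\to\Phi_x$.

(ii) If $x,y\in\cA$, then $x*y\in\cA$ and $\Phi_{x*y}=\sum_k\big(x_k\Phi_y(\cdot-k\omega)+\Phi_x(\cdot-k\omega)y_k\big)$.

(iii) Let $x\in\cA$ be a sequence of finite square matrices with an absolutely summable convolution inverse $y$. Then $y\in\cA$. In the non-lattice case, the rank of $\Phi_y$ is at most that of $\Phi_x$.
\end{lemma}
\begin{proof}
Every point of $\G$ is a limit point of the sequence $(n\omega)$. So $\max|\Phi_x|=\limsup|x_n|/b_n$ on $\cA$, and (i) follows from the completeness of $C(\G)$. For (ii), split the convolution at $n/2$ and use dominated convergence.

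For (iii), let $y'$ be a truncation of $y$ with finite support such that $w:=(y-y')*x$ satisfies $\|w\|_1:=\sum_n|w_n|<1$, where $|\cdot|$ is an operator norm. As $w+y'*x$ is the unit of the convolution, we have $w\in\cA$ and $y=\sum_{r\geq0}w^{*r}*y'$. In each term of $w_n^{*r}$, one of the $r$ indices is at least $n/r$. Hence (\ref{potter}) gives $|w_n^{*r}|\leq Cr^3\|w\|_1^{r-1}b_n$, and $y\in\cA$ by (i) and (ii). In the non-lattice case, $\Phi_{x*y}=0$ gives $\Phi_y=-(\sum_ny_n)\Phi_x(\sum_ny_n)$.
\end{proof}

\subsection{The powers of $J$}
For integers $x,y\geq1$ and a matrix $T$ on $\cC$, let
\[
I_x:=\{z\in\cC:x-1\leq\log z<x\},\qquad\overline T(x,y):=\max_{z\in I_x}\sum_{z'\in I_y}|T(z,z')|,
\]
with $\max\varnothing=0$. Note that $\overline{TT'}\leq\overline T\;\overline{T'}$.

\begin{lemma}\label{Jbound}
There is a constant $C_0$ such that
\[
\overline{J^n}(x,y)\leq C_0\,xy\,b_n,\qquad \Gamma(x,y):=\sum_{n\geq0}\overline{J^n}(x,y)\leq C_0\,(x\wedge y).
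\]
\end{lemma}
\begin{proof}
Let $z\in I_x$. On $\{Z_n\in I_y\}$, we have $|\log W_n-(y-x-S_n)|\leq1$. We bound $W_n^{1/2}$ either directly, or by writing it as $W_nW_n^{-1/2}$ and using $\sE_z[W_n]=1$. We may also use the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{quenchedJ}
\sE_z[W_n^{1/2};Z_n\in I_y]\leq\min\big\{Ce^{-|x+S_n-y|/2},\ \sP_z(Z_n>0)^{1/2}\big\}.
\end{equation}
Since $\sP_z(Z_n>0)\leq e^{x+L_n}$, we get
\[
\overline{J^n}(x,y)\leq C\sum_{k\geq1}e^{-k/2}\,\bP(x+L_n\geq-k,\ |x+S_n-y|\leq k)\leq C\sum_{k\geq1}e^{-k/2}\sum_{v=y}^{y+2k}\kappa_n(x+k,v).
\]
Both claims now follow from Lemma \ref{walk} (i).
\end{proof}

The function $\psi$ is nonincreasing and bounded by $p^{-\beta}$. So Assumption \ref{A2} (c) implies that
\begin{equation}\label{discrete}
\E\Big[p^{-\beta}\log\frac ep+\sum_{y=0}^\infty\Big(y+\log\frac ep\Big)\psi(e^{y/2})\Big]<\infty .
\end{equation}
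We measure the error made by linearizing $f$ at $1$ by
\[
\epsilon(Q,r):=1-\frac{1-f(1-r)}{mr}\quad(0<r\leq1),\qquad\epsilon(Q,r):=1\quad(r>1).
\]
This function takes values in $[0,1]$, is nondecreasing in $r$ and tends to $0$ as $r\to0$. For $r\leq1$, the inequality $1-(1-r)^k\geq r(k\wedge r^{-1/2})(1-\sqrt r)$ yields
\begin{equation}\label{epsbound}
\epsilon(Q,r)\leq\sqrt r+1-m(r^{-1/2})/m\leq\sqrt r+\beta^{-1}m^\beta\psi(r^{-1/2}).
\end{equation}
The last step uses $1-w\leq\beta^{-1}(w^{-\beta}-1)$. For $a>0$, put $\chi_a(Q,y):=\epsilon(Q,ae^{-y})$. Since $X^-\leq\log(1/p)$, we deduce from (\ref{discrete}), (\ref{epsbound}) and dominated convergence that
\begin{equation}\label{chi}
\|\chi_a\|<\infty\quad\text{for all }a>0,\qquad\lim_{a\to0}\|\chi_a\|=0 .
\end{equation}
Given $n$ and $s\in[0,1)$, let $r_k:=1-f_{k,n}(s)\in(0,1]$. Then
\begin{equation}\label{recursion}
e^{S_{k-1}}r_{k-1}=e^{S_k}r_k\big(1-\epsilon(Q_k,r_k)\big)\qquad(1\leq k\leq n).
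\end{equation}
In particular, $e^{S_k}r_k$ is nondecreasing in $k$.

The next lemma is a version of the limit theorems of \cite{GKV,ABKV} for weakly subcritical processes, under our moment condition and for all lattice types. As in these papers, the branching matters only in the first and the last generations.

\begin{lemma}\label{Jlimit}
For all $i,j\in\cC$, we have $(J^n(i,j))_n\in\cA$. In the non-lattice case, the matrix $\Phi_J:=\lim J^n/b_n$ has rank at most $1$.
\end{lemma}
\begin{proof}
Fix $i\in\cC$ and $s\in[0,1)$. Let $Y_n:=e^{-S_n/2}(1-f_{0,n}(s)^i)$ and $\Psi_n(i,s):=\bE[Y_n]$. For $1\leq M<n/2$ and $\theta\in[0,1]$, we linearize the generations between $M$ and $n-M$ by setting
\begin{gather*}
r^*:=e^{S_{n-M}-S_M}r_{n-M},\qquad\Omega:=\big\{e^{S_{n-M}-S_k}r_{n-M}\leq e^{-\theta}\text{ for }M\leq k\leq n-M\big\},\\
Y_n^{M,\theta}:=e^{-S_n/2}\big(1-f_{0,M}(1-r^*)^i\big)1_\Omega .
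\end{gather*}
We first prove that
\begin{equation}\label{approx}
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_\theta\ b_n^{-1}\bE|Y_n-Y_n^{M,\theta}|=0 .
\end{equation}
On $\Omega$, we have $e^{S_M}r^*\leq e^{S_k}$ for all $k\geq M$. Moreover $1-f_{0,M}(1-r)\leq\min(e^{L_M},e^{S_M}r)$. Thus both $Y_n$ and $Y_n^{M,\theta}$ are at most $ie^{L_n-S_n/2}\leq i$. Decomposing according to $u=\lceil-L_n\rceil$ and $v=\lfloor u+S_n\rfloor$, the contribution of the complement of $E_n^x$ is at most
\[
C\sum_{u,v\geq0,\ u+v\geq x}e^{-(u+v)/2}\kappa_n(u,v)\leq Ce^{-x/4}b_n .
\]
On $E_n^x\cap\Omega$, (\ref{recursion}) gives $r_k\leq e^{x-S_k}$ and
\[
0\leq Y_n^{M,\theta}-Y_n\leq ie^{-S_n/2}e^{S_M}(r^*-r_M)\leq ie^{S_n/2}\sum_{k=M+1}^{n-M}\epsilon(Q_k,r_k).
\]
On $E_n^x\setminus\Omega$, we have $e^{x+1-S_k}>1$ for some $k\in[M,n-M]$. In both cases,
\[
|Y_n-Y_n^{M,\theta}|\leq ie^{x/2}\sum_{k=M}^{n-M}\chi_a(Q_k,x+S_k),\qquad a:=e^{2x+1}.
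\]
Lemma \ref{insertion} and (\ref{chi}) give (\ref{approx}), by letting $n$, $M$ and $x$ go to infinity in this order.

Next, we use the independence of the three blocks of generations and reverse time in the middle one. With $\xi:=-\log(1-f_{0,M}(s))$, we get
\[
\bE[Y_n^{M,\theta}]=\bE\big[e^{-(S_M+\xi)/2}\,T^\theta_{n-2M}(\xi)\big],
\]
where, for $u,v\geq0$,
\[
T_n^\theta(u):=\bE\big[g(u-S_n);\min_{k\leq n}(u-S_k)\geq\theta\big],\qquad g(v):=\bE\big[e^{(v-S_M)/2}\big(1-f_{0,M}(1-e^{-v})^i\big)\big].
\]
The function $g$ is continuous and $g(v)\leq i\,\bE[e^{-|v-S_M|/2}]$. As $\bE|S_M|<\infty$, it satisfies the condition of Lemma \ref{walk} (ii). Denoting by $\tilde V^\pm$ the renewal functions of $-S$, we obtain
\[
b_n^{-1}T_n^\theta(u)-c_0\tilde V^-(u-\theta)\int g(u-y)\tilde V^+(u-y-\theta)\,\ell_n(dy)\longrightarrow0,
\]
and both terms are at most $C(1+u)$. Since $\xi\geq-S_M$, we have $e^{-(S_M+\xi)/2}(1+\xi)\leq C(1+|S_M|)$. So this convergence can be integrated over $u=\xi$ and over $\theta$.

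In the non-lattice case, we take $\theta=0$. Then $\bE[Y_n^{M,0}]/b_n$ converges to the product of a function of $s$ and a function of $i$. In the lattice case, we average over $\theta\in[0,1]$. The function
\[
v\mapsto g(v)\int_0^1\tilde V^-(u-\theta)\tilde V^+(v-\theta)\,d\theta,
\]
extended by $0$ for $v<0$, is continuous on $\R$, and its suprema over the intervals $[y,y+1]$, $y\in\Z$, are summable. Its $d$-periodization is therefore continuous, and $(\int_0^1\bE[Y_n^{M,\theta}]d\theta)_n\in\cA$. In both cases, (\ref{approx}) and Lemma \ref{algebra} (i) show that $(\Psi_n(i,s))_n\in\cA$. In the non-lattice case, the limit is a kernel of rank at most $1$ in $(i,s)$, since this property is preserved by pointwise limits.

Finally, by (\ref{powers}),
\[
\Psi_n(i,0)-\Psi_n(i,s)=\sum_{j\in\cC}(i/j)^{1/2}J^n(i,j)s^j .
\]
By Lemma \ref{Jbound}, the coefficients are at most $C_ib_n$, uniformly in $j$. Subtract the terms of degree less than $j$, divide by $s^j$ and let $s\to0$. Lemma \ref{algebra} (i) then gives both claims by induction on $j$.
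\end{proof}

\subsection{Comparison of $K$ and $J$}
We use the norm $\|T\|:=\sum_{x,y\geq1}(x+y)\overline T(x,y)$.
\begin{lemma}\label{Bfinite}
The matrix $B:=K-J$ satisfies $\|B\|<\infty$.
\end{lemma}
\begin{proof}
Let $c=\beta\wedge\frac12$, so that $\bE[e^{cX}]<\infty$. By (\ref{powers}) and (\ref{quenchedJ}), both $\overline K(x,y)$ and $\overline J(x,y)$ are at most $Ce^{-c(y-x)}$ for $y\geq x$. So the terms with $y>2x$ have a finite sum. It remains to prove that $\E[\sum_xx\sum_yD(x,y)]<\infty$, where
\[
D(x,y):=\max_{z\in I_x}\ m^{-\beta}\,\sE_z\big[|W_1^{-\beta}-W_1^{1/2}|;Z_1\in I_y\big].
\]
Fix $Q$ and $x$, and put $t:=pe^{x-1}$. For $z\in I_x$, we have $t\leq zp\leq et$. On $\{Z_1\in I_y\}$,
\begin{equation}\label{crude}
m^{-\beta}W_1^{-\beta}=(z/Z_1)^\beta\leq Cp^{-\beta}t^\beta e^{-\beta y}.
\end{equation}
If $t<1$, the geometric mean of the two bounds in (\ref{quenchedJ}) is at most $Ct^{1/4}e^{-|x+X-y|/4}$. Hence
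\begin{equation}\label{smallt}
\sum_yD(x,y)\leq Cp^{-\beta}(t^\beta+t^{1/4}).
\end{equation}
Now let $t\geq1$. Take $\mu$ as in Lemma \ref{onestep} (i), and put
\[
\pi:=\exp(-t^{1/4}/8),\qquad\Delta:=\mu^{-\beta}-m^{-\beta}\leq\psi(\sqrt t)+Cp^{-\beta}t^{-1/8}.
\]
We split the expectation in $D(x,y)$ into three parts.
\begin{itemize}
\item If $Z_1<z\mu$, then $W_1<1$. By (\ref{crude}), this part is at most $C\pi p^{-\beta}t^\beta e^{-\beta y}$.
\item If $z\mu\leq Z_1\leq zm$, then
\[
m^{-\beta}|W_1^{-\beta}-W_1^{1/2}|\leq C\big((z/Z_1)^\beta-m^{-\beta}\big)\leq C\Delta\,(z\mu/Z_1)^\beta\leq C\Delta\,e^{-\beta|y-x-\log\mu|}.
\]
\item If $Z_1>zm$, then $|W_1^{-\beta}-W_1^{1/2}|\leq C(W_1-1)W_1^{-1/2}\leq C(W_1-1)e^{-|y-x-X|/2}$. Moreover,
\[
m^{-\beta}\sE_z[(W_1-1)^+]=m^{-\beta}\sE_z[(1-W_1)^+]\leq m^{-\beta}(1-\mu/m+\pi)\leq\Delta/\beta+p^{-\beta}\pi .
\]
\end{itemize}
The three resulting bounds do not depend on $z\in I_x$. Summing them over $y$ gives
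\begin{equation}\label{larget}
\sum_yD(x,y)\leq C\big(\psi(\sqrt t)+p^{-\beta}t^{-1/8}\big).
\end{equation}
We multiply (\ref{smallt}) and (\ref{larget}) by $x=\log t+\log(e/p)$ and sum over $x$. The result is at most a constant times the random variable in (\ref{discrete}).
\end{proof}

For $N\geq1$, let $A:=I_1\cup\cdots\cup I_N$, and let $B'$ be obtained from $B$ by setting to zero the entries in $A\times A$. From now on, $N$ is so large that $z_0\in A$ and $C_0\|B'\|\leq1/2$. The matrix $\tilde K:=J+B'$ is nonnegative, and it coincides with $K$ outside $A\times A$.

\begin{lemma}\label{Ktilde}
We have $\overline{\tilde K^n}(x,y)\leq Cxy\,b_n$, and $(\tilde K^n(i,j))_n\in\cA$ for all $i,j\in\cC$. In the non-lattice case, $\lim\tilde K^n/b_n$ has rank at most $1$.
\end{lemma}
\begin{proof}
For matrices $B_1,\ldots,B_r$ of finite norm, let
\[
T_n:=\sum_{n_0+\cdots+n_r=n-r}J^{n_0}B_1J^{n_1}\cdots B_rJ^{n_r}.
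\]
Let $\mathbf v$ be the vector $\mathbf v(x)=x$. Lemma \ref{Jbound} gives
\[
\Gamma\,\overline{B_l}\,\mathbf v\leq C_0\|B_l\|\,\mathbf v,\qquad\mathbf v^{\top}\overline{B_l}\,\Gamma\leq C_0\|B_l\|\,\mathbf v^{\top}.
\]
In each term of $T_n$, some index satisfies $n_l+1\geq(n+1)/(r+1)$. By (\ref{potter}), we then have $\overline{J^{n_l}}\leq C(r+1)^2b_n\,\mathbf v\mathbf v^\top$. Summing freely over the other indices, we obtain
\begin{equation}\label{multilinear}
\overline{T_n}(x,y)\leq C(r+1)^3\,xy\,b_n\prod_{l=1}^r\big(C_0\|B_l\|\big).
\end{equation}
Taking $B_l=B'$ and summing over $r$ proves the bound.

Let $B''$ be the restriction of $B'$ to $(I_1\cup\cdots\cup I_M)^2$. If all the $B_l$ equal $B''$, each entry of $T_n$ is a finite linear combination of shifted convolutions of entries of $(J^n)$. By Lemmas \ref{algebra} and \ref{Jlimit} and by (\ref{multilinear}), the entries of $(J+B'')^n$ belong to $\cA$. In the non-lattice case, with $\hat J:=\sum_nJ^n$, the limit of $(J+B'')^n/b_n$ is
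\[
\Big(\sum_{k\geq0}(\hat JB'')^k\Big)\,\Phi_J\,\Big(\sum_{l\geq0}(B''\hat J)^l\Big),
\]
which has rank at most $1$. Finally, we replace $B'$ by $B''$ one factor at a time. Then (\ref{multilinear}) gives
\[
|\tilde K^n(i,j)-(J+B'')^n(i,j)|\leq C_{ij}\|B'-B''\|\,b_n .
\]
We let $M\to\infty$ and apply Lemma \ref{algebra} (i).
\end{proof}

\subsection{A lower bound for long excursions}
\begin{lemma}\label{lower}
We have $F_n(z_0,z_0)\geq c\,\gamma^nb_n$ for all large $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{walk} (ii), there are $x$ and $c_1>0$ such that $\bP(E_n^x)\geq2c_1b_n$ for large $n$. We use (\ref{recursion}) with $s=1-r$, and put $a:=re^{2x}$. On $E_n^x$, we have $r_k\leq ae^{-(x+S_k)}\leq a$. By Lemma \ref{insertion}, (\ref{chi}) and Markov's inequality, we can fix $r>0$ so small that $a<1$, $(1-a)^{z_0}\geq1/2$, and the event
\[
E_n':=E_n^x\cap\Big\{\sum_{k=1}^n\epsilon(Q_k,r_k)\leq\tfrac12\Big\}
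\]
satisfies $\bP(E_n')\geq c_1b_n$ for large $n$. On this event, (\ref{recursion}) gives $r_0\geq re^{-x}/2$.

Given the environment, $((1-r_k)^{Z_k})_{k\leq n}$ is a martingale. On $E'_n$, it is at least $1/2$ whenever $Z_k\leq z_0$. Hence there is a fixed $z\in\cC$, $z>z_0$, such that on $E_n'$,
\[
\sP_z\big(\min_{k\leq n}Z_k\leq z_0\big)\leq2(1-r_0)^z\leq\tfrac14,\qquad\sP_z(Z_n>4ze^x)\leq\tfrac14 .
\]
Going back to $\P$, we get
\[
\P_z\big(\min_{k\leq n}Z_k>z_0,\ Z_n\leq4ze^x\big)\geq\tfrac12\gamma^n\,\bE[e^{\beta S_n};E_n']\geq c\,\gamma^nb_n .
\]
It remains to add a shortest path from $z_0$ to $z$ at the beginning, and a jump to $z_0$ at the end.
\end{proof}

\subsection{Conclusion}
Assume that $R\gamma=1$. Given $i,j\in\cC$, we choose $N$ so large that $i,j\in A$. Let $\iota$ be the unit of the convolution. By (\ref{excursions}), the restriction of $(\tilde K^n)$ to $A\times A$ has the inverse $\iota-\tilde K^A$. This inverse is summable because $0\leq\tilde K^A_n\leq\tilde K^n$. Moreover $K_n^A=\tilde K_n^A$ for $n\geq2$, since the paths involved make no step from $A$ to $A$. Lemmas \ref{Ktilde} and \ref{algebra} (iii) therefore give
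\begin{equation}\label{KA}
K^A\in\cA,\qquad\text{and $\Phi_{K^A}$ has rank at most $1$ in the non-lattice case.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By (\ref{excursions}), (\ref{powers}) and Lemma \ref{basic} (i), the inverse $\sum_r(K^A\Pi)^{*r}$ of $\iota-K^A\Pi$ is summable. So it belongs to $\cA$. By (\ref{excursions}) again, the entries of $(R^nF_n)$ in $A\times A$ belong to $\cA$.

In the present regime, $w_n:=R^nF_n(z_0,z_0)$ is a probability distribution with $w_1>0$. Lemma \ref{lower} shows that $\Phi_w>0$. The sequence $\Phi_w(n\omega)$ has a Ces\`aro limit $\bar\Phi>0$, by periodicity or by Weyl's theorem. Summing over the blocks $(n(1+\eta)^l,n(1+\eta)^{l+1}]$, on which $b$ is almost constant, and letting $\eta\to0$, we get
\[
\sum_{k>n}w_k\sim\bar\Phi\sum_{k>n}b_k\sim\alpha\bar\Phi/a_n .
\]
Thus the tail of $w$ is regularly varying with index $-1/\alpha\in(-1,0)$, and $nw_n=O(\sum_{k>n}w_k)$. For an aperiodic distribution with these two properties, the strong renewal theorem (\cite{GL} and \cite[Theorem B]{Do}) states that the renewal sequence, here $R^nU_n$, satisfies
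\[
R^nU_n\sim\frac{\sin(\pi/\alpha)}{\pi\,n\sum_{k>n}w_k}\sim c_2\,\frac{a_n}{n},\qquad c_2\in(0,\infty).
\]
We multiply (\ref{firstlast}) by $R^n$. The first term, together with the terms for which $l\leq n/2$, is $O(b_n\sum_{l\leq n}R^lU_l)=O(1/n)=o(a_n/n)$. By dominated convergence, the sum of the other terms is equivalent to $h_*(i)\nu_*(j)R^nU_n$. Lemma \ref{basic} (ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Now the restriction of $(K^n)$ to $A\times A$ is summable, by irreducibility. It is the inverse of $\iota-K^A$. By (\ref{KA}) and Lemma \ref{algebra} (iii), $(K^n(i,j))_n\in\cA$. By Lemma \ref{lower} and irreducibility, $K^n(i,j)\geq c_{ij}b_n$ for large $n$. In view of (\ref{powers}), this proves the lattice statement.

In the non-lattice case, the matrix $\lim K^n/b_n$ has positive entries. It has rank $1$, since $A$ can be taken arbitrarily large. This gives the equivalent. To obtain the equations for $h$ and $\nu$, we must pass to the limit in $K^{n+1}=KK^n=K^nK$. Decompose the paths at their first entrance in $A$, respectively at their last exit from $A$. Lemma \ref{Ktilde} then gives
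\[
\max_{z\in I_x}K^n(z,j)\leq Cx\,b_n,\qquad\sum_{z\in I_x}K^n(i,z)\leq Cx\,b_n .
\]
Moreover, $\sum_xx\big(\overline K(x,y)+\overline K(y,x)\big)<\infty$ for each $y$, by Lemma \ref{Bfinite}, (\ref{quenchedJ}) and $\bE|X|<\infty$. So dominated convergence applies.
\end{proof}

\section{Proof of Proposition \ref{proprate}: comparison of $\varrho$ and $\Lambda(0)$}\label{rate}
\subsection{Proof of (i): $\varrho\leq\Lambda(0)$}
Assume first that $\P(X<0)>0$, and let $0<\theta<\gamma$. Cram\'er's theorem gives $\P(S_l\leq0)^{1/l}\to\gamma$ without any moment condition \cite[Section 2.2.1]{DZ}. Also $\P(S_{l+1}<0)\geq\P(X<0)\P(S_l\leq0)$ and $\P(S_l>0)\to1$. So there are $l$ and $a>0$ such that $\P(-a<S_l<0)$ and $\P(0<S_l<a)$ both exceed $\theta^l$.

Under $\sP_z$, the ratio $Z_l/z$ tends to $e^{S_l}$ in probability as $z\to\infty$. By Fatou's lemma, for all large $z$,
\[
\P_z(e^{-a}z\leq Z_l\leq z)\geq\theta^l,\qquad\P_z(z\leq Z_l\leq e^az)\geq\theta^l .
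\]
Take $k\in\cC$ large and $I=[e^{-a}k,e^ak]$. Using the first inequality for $z\geq k$ and the second one for $z<k$, we get $\P_z(Z_l\in I)\geq\theta^l$ for every integer $z\in I$. Hence $\P_k(Z_{nl}\in I)\geq\theta^{nl}$, and $1/R\geq\theta$.

Assume now that $X\geq0$ a.s., so that $\gamma=\P(X=0)$. If $\P(X=0,Q(1)<1)=0$, then
\begin{equation}\label{trivial}
1/R\geq P(z_0,z_0)\geq\P(Q(1)=1)+\E\big[Q(z_0)Q(0)^{z_0-1};Q(0)>0\big]>\gamma .
\end{equation}
Otherwise (\ref{superG}) holds. As $f(s)\geq s$ when $X=0$, it yields $R\,\E[f'(s);X=0]\leq1$. Letting $s\to1$ gives $R\gamma\leq1$.\qed

\subsection{Proof of (ii): no subcritical environment}
By (\ref{trivial}), we may assume that $\P(X=0,Q(1)<1)>0$. Suppose that $R\gamma=1$. Then $R>1$. By Lemma \ref{basic}, the function $H(r):=G(1-r)$ is finite, convex and decreasing on $(0,1]$, and $H(0+)=\infty$.

Let $\P^0$ be the probability given $X=0$, and put $r':=1-f(1-r)\leq mr$. Choose $a>1$ such that $c:=R\,\P(1<m\leq a,\ p\geq1/a)>0$. The integrand in (\ref{superG}) is nonnegative, so that for $r<1/a$,
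\[
H(r)\geq\E^0[H(r')-H(p);p\geq ar]+c\,\big(H(ar)-H(1/a)\big).
\]
As $r\to0$, dominated convergence gives $\E^0[H(p);p\geq ar]=o(H(ar))$. Also $\P^0(p<ar)=o(r)$, since $\E[1/p]<\infty$. Thus, for small $r$,
\[
\E^0[H(r')-H(r);p\geq ar]+\tfrac c2H(ar)\leq\P^0(p<ar)H(r)=o(r)H(r).
\]
Both terms on the left are nonnegative. In particular $H(ar)\leq H(r)/2$ for small $r$. By convexity, $H(r')-H(r)\geq(r-r')H(r)/(2ar)$ when $X=0$. It follows that $\E^0[r-r';p\geq ar]=o(r^2)$. But $(r-r')/r^2\to f''(1)/2$ under $\P^0$, and this limit is positive with positive probability. This contradicts Fatou's lemma.\qed

\subsection{Proof of (iii): comparison with the linear fractional case}
We use the cross-ratio distortion, which is familiar from one-dimensional dynamics:
\begin{equation}\label{zeta}
\zeta_f(s):=f'(1)f'(s)\Big(\frac{1-s}{1-f(s)}\Big)^2,\qquad\zeta_{f\circ g}(s)=\zeta_f(g(s))\,\zeta_g(s).
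\end{equation}
It equals $1$ when $f$ is linear fractional. If $(f')^{-1/2}$ is convex, it lies below its chord $\ell$ on $[s,1]$. Then
\[
1-f(s)\geq\int_s^1\ell(t)^{-2}dt=(1-s)\sqrt{f'(s)f'(1)},
\]
that is $\zeta_f\leq1$. By (\ref{zeta}), $f_{0,n}'(1/2)\leq4e^{-S_n}(1-f_{0,n}(1/2))^2\leq4e^{2L_n-S_n}$. Differentiating $f_{0,n}^{z_0}$ at $1/2$ shows that $\sP_{z_0}(Z_n=z_0)\leq2^{z_0}f_{0,n}'(1/2)$. We change the measure and cut the walk at its first minimum:
\[
\sum_n\gamma^{-n}U_n\leq C\sum_n\bE\big[e^{(1+\beta)L_n-(1-\beta)(S_n-L_n)}\big]=C\int e^{-(1+\beta)w}\mu^-(dw)\int e^{-(1-\beta)w}\mu^+(dw).
\]
This is finite for every nondegenerate centered walk. So $R\gamma\geq1$, and (i) completes the proof.\qed

\section{Proof of Theorem \ref{sharp}: the optimal moment condition}\label{necessity}
\subsection{Sufficiency}
Part (i) follows from the definition of $\gamma$, since $1/p$ is bounded. Let $\varrho=\Lambda(0)$. Then $\P(X<0)>0$ by Proposition \ref{proprate} (ii). As $X\geq\log\delta$, the function $\varphi$ is smooth and strictly convex on $(0,\infty)$. It decreases near $0$ and tends to infinity. So it has a minimum at some $\beta>0$, with $\gamma<1$ and $\bE[X^2]<\infty$. Assumption \ref{A2} (c) reduces to (\ref{cond}), whose sufficiency is thus contained in Theorem \ref{main}.

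Let us check that (\ref{LlogL}) implies (\ref{cond}). Put $\pi_x:=\sum_{k>m\sqrt x}kQ(k)/m$. Then $m(x)\geq(1-\pi_x)(m\wedge\sqrt x)$. We use this bound if $\pi_x\leq1/2$, and $m(x)\geq\delta$ otherwise. This gives $\psi(x)\leq C(\pi_x+x^{-\beta/2})$. Finally, $\E[\int_1^\infty\pi_x\,x^{-1}\log x\,dx]$ is twice the expectation in (\ref{LlogL}).

\subsection{Necessity}
Assume that $R\gamma=1$ and that $R^nU_n$ is of order $n^{-1/2}$ or $n^{-3/2}$. Then
\begin{equation}\label{tail}
t_n:=\sum_{k>n}R^kF_k(z_0,z_0)\leq C(n+1)^{-1/2}.
\end{equation}
In the second case, this follows from $F_k(z_0,z_0)\leq U_k$. In the first case, $\hat F(R)=1$, and it follows from $1=\sum_{k\leq n}R^kU_k\,t_{n-k}\geq t_n\sum_{k\leq n}R^kU_k$. We will often use that, with $s_0:=1-\delta/2$,
\begin{equation}\label{expo}
\sP_z(Z_1\leq k)\leq2^kf(1/2)^z\leq2^ks_0^z .
\end{equation}
Note also that $c\eta^2\leq\varphi(\beta+\eta)-\gamma\leq C\eta^2$ for $\eta\in(0,1]$.

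\begin{lemma}\label{mellin}
The function $\mathcal N(\eta):=\sum_z\nu_*(z)z^{-\beta-\eta}$ satisfies $c/\eta\leq\mathcal N(\eta)\leq C/\eta$ for $\eta\in(0,1]$.
\end{lemma}
\begin{proof}
We start with the upper bound. Let $\lambda=\beta+\eta$ and
\[
y_n(\lambda):=\E_{z_0}[Z_n^{-\lambda};Z_n>0,\tau>n],\qquad e_n:=\E_{z_0}[s_0^{Z_n};Z_n>0,\tau>n].
\]
Lemma \ref{basic} (iii) gives $e_n\leq C\,\P_{z_0}(n<\tau\leq n+l)$. By (\ref{tail}), $\sum_{n\geq k}R^ne_n\leq C(k+1)^{-1/2}$. Jensen's inequality gives $\sE_z[Z_1^{-\lambda};Z_1>0]\geq\sP_z(Z_1>0)^{1+\lambda}(zm)^{-\lambda}$. With (\ref{expo}), we get, uniformly in $\eta$,
\begin{equation}\label{backward}
y_{n+1}(\lambda)\geq\varphi(\lambda)y_n(\lambda)-Ce_n .
\end{equation}
On the other hand, let $\gamma<\theta<\varphi(\lambda)$. Lemma \ref{onestep} (ii) gives $y_{n+1}(\beta)\leq\theta y_n(\beta)+C_\theta e_n$. Hence $y_n(\lambda)\leq y_n(\beta)=O(\theta^n)=o(\varphi(\lambda)^n)$. We can therefore iterate (\ref{backward}) to obtain $y_n(\lambda)\leq C\sum_{k\geq0}\varphi(\lambda)^{-k}e_{n+k}$. Thus
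\[
\mathcal N(\eta)=\sum_nR^ny_n(\lambda)\leq C\sum_{k\geq0}\big(\gamma/\varphi(\lambda)\big)^k(k+1)^{-1/2}\leq C/\eta .
\]

For the lower bound, let $H(u):=G(\exp(-e^{-u}))$ for $u\in\R$. By Lemma \ref{basic}, this function is finite and increases to infinity. Since $f(s)\geq s^m$, (\ref{superG}) gives $\E[H(u-X)]\leq\gamma H(u)+G(1-\delta)$. With $C_1:=G(1-\delta)/(1-\gamma)$, the process $e^{\beta S_n}(H(u-S_n)-C_1)$ is therefore a $\bP$-supermartingale.

Take $u_0$ with $H(u_0)\geq C_1$, and let $u\geq u_0$. Let $\sigma$ be the first time when $u-S_n<u_0$, and let $\xi:=u_0-u+S_\sigma$ be the overshoot. By Lemma \ref{walk} (i) for $-S$,
\[
\bE[e^{\beta\xi}]\leq C\sum_{v\geq0}(1+v)e^{-\beta v}\,\bE[e^{\beta X}]=:C_2<\infty .
\]
So $\bP(\xi\leq C_3)\geq1/2$, where $C_2$ and $C_3$ do not depend on $u$ and $u_0$. The supermartingale is nonnegative before $\sigma$. Stopping it at $\sigma\wedge n$ and letting $n\to\infty$ gives
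\[
e^{-\beta(u-u_0)}H(u)\geq\bE\big[e^{\beta\xi}(H(u_0-\xi)-C_1)\big]\geq\tfrac12H(u_0-C_3)-C_1C_2 .
\]
The right-hand side is positive if $u_0$ is large. Thus $H(u)\geq ce^{\beta u}$ for $u\geq u_0$. We conclude with the identity
\[
\int_\R e^{-\lambda u}H(u)\,du=\mathcal N(\eta)\int_0^\infty t^{\lambda-1}e^{-t}dt .\qedhere
\]
\end{proof}

We now test the inequality $\nu_*P\leq\gamma\nu_*$ against the functions
\[
\phi_\eta(x):=\frac{x^{-\beta-\eta}-x^{-\beta-2\eta}}{\eta}=\frac1\eta\int_{\beta+\eta}^{\beta+2\eta}x^{-\lambda}\log x\,d\lambda\qquad(0<\eta\leq\tfrac12).
\]
On $[1,\infty)$, they are nonnegative, bounded by $\phi_0(x):=x^{-\beta}\log x$, and converge to $\phi_0$ as $\eta\to0$. They are convex and decreasing on $[x_0,\infty)$, where $x_0:=e^{2/\beta}$. Let $\tilde\phi_\eta$ coincide with $\phi_\eta$ on $[x_0,\infty)$ and with its tangent at $x_0$ on $[0,x_0]$. These functions are convex, decreasing and uniformly bounded.

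Start from $z\geq z_1:=x_0/\delta$ individuals. Let $T$ be the size of the first generation when each offspring number is truncated at $z^2$. Either $T=Z_1$ or $T\geq z^2$. So $\tilde\phi_\eta(Z_1)\geq\tilde\phi_\eta(T)-\phi_0(z^2)$. Jensen's inequality and (\ref{expo}) give, uniformly in $\eta$,
\[
P\phi_\eta(z)\geq\E\big[\phi_\eta(z\,m(z^2))\big]-Cz^{-3\beta/2}.
\]
For $z<z_1$, we simply use $P\phi_\eta(z)\geq0\geq\E[\phi_\eta(zm)]-C$. We sum against $\nu_*$ and use $\nu_*P\phi_\eta\leq\gamma\nu_*\phi_\eta$. By Lemma \ref{mellin}, this gives
\begin{align*}
\sum_{z\geq z_1}\nu_*(z)\,\E\big[\phi_\eta(z\,m(z^2))-\phi_\eta(zm)\big]&\leq C+\sum_z\nu_*(z)\big(\gamma\phi_\eta(z)-\E[\phi_\eta(zm)]\big)\\
&\leq C+\eta^{-1}\big(\varphi(\beta+2\eta)-\gamma\big)\mathcal N(2\eta)\leq C .
\end{align*}
The terms on the left are nonnegative, so Fatou's lemma allows us to take $\eta=0$. Integrating $-\phi_0'(x)=x^{-\beta-1}(\beta\log x-1)$ shows that
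\[
\phi_0(z\,m(z^2))-\phi_0(zm)\geq\big(\log(\delta z)-1/\beta\big)z^{-\beta}\psi(z^2).
\]
Let $\pi$ be the measure which gives mass $\nu_*(z)z^{-\beta}$ to the point $\log z$. We have proved that
\begin{equation}\label{almost}
\int y\,\E[\psi(e^{2y})]\,\pi(dy)<\infty .
\end{equation}
The Laplace transform of $\pi$ is $\mathcal N$. For $Y\geq1$, we thus have $\pi([0,Y])\leq e\,\mathcal N(1/Y)\leq CY$. For $a>1$ and $\eta=1/(aY)$, it follows that
\[
caY\leq\mathcal N(\eta)\leq CY+\pi([Y,a^2Y))+e^{-a/2}\mathcal N(\eta/2).
\]
By Lemma \ref{mellin}, we can fix $a$ so large that $\pi([Y,a^2Y))\geq Y$ for all $Y\geq1$. Then (\ref{almost}) gives $\sum_la^{4l}\,\E[\psi(\exp(2a^{2l}))]<\infty$. As $\psi$ is nonincreasing, $\int_0^\infty y\,\E[\psi(e^y)]\,dy<\infty$, which is (\ref{cond}).\qed

\section{Examples: dependence on the offspring distributions}\label{examples}
In the three examples, $z_0=1$. In the first two, we write $u_n:=\gamma^{-n}\P_1(Z_n=1)=\gamma^{-n}\E[f_{0,n}'(0)]$.

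\paragraph{Example 1: the three regimes occur for the same associated random walk.}
Let $X$ be bounded and nondegenerate with $\E[Xe^{-X}]=0$, so that $\beta=1$. For a fixed $r>0$, consider the negative binomial distributions
\[
f(s)=\big(1+m(1-s)/r\big)^{-r}.
\]
Here $p$ is bounded below and (\ref{LlogL}) holds. We claim that $Z$ is strongly supercritical if $r<1$, intermediately supercritical if $r=1$, and weakly supercritical if $r>1$.

With $v:=\log(1+m(1-s)/r)$, a direct computation gives
\[
\zeta_f(s)=\Big(\frac{r\sinh(v/2)}{\sinh(rv/2)}\Big)^2=1+\frac{1-r^2}{12}v^2+O(v^4).
\]
The function $\sinh(x)/x$ is increasing, and $v/(1-s)$ is bounded away from $0$ and $\infty$. Hence $\zeta_f(s)\leq1-c(1-s)^2$ if $r>1$, and $\zeta_f(s)\geq1+c(1-s)^2$ if $r<1$. Put $s_0:=0$, $s_n:=f_n(s_{n-1})$ and $M_n:=\prod_{k=1}^n\zeta_{f_k}(s_{k-1})$. Reversing the environment and using (\ref{zeta}), we have
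\[
u_n=\bE[(1-s_n)^2M_n].
\]
If $r>1$, then $c(1-s_n)^2M_n\leq M_n-M_{n+1}$. So $\sum u_n<\infty$, and $Z$ is weakly supercritical.

For the other cases, we use Agresti's bound \cite{Ag}, which gives $1/(1-f_{0,n}(0))\leq C\sum_{k\leq n}e^{-S_k}$ because $f''(1)/m^2$ is constant. For a centered walk with finite variance, $\bP(L_n\geq0)\geq cn^{-1/2}$ and $\bP(L_n\geq-x)\leq C(1+x)n^{-1/2}$. With Lemma \ref{walk} (i), this gives $\bE[e^{-S_k};L_n\geq0]\leq Cb_k(n-k+1)^{-1/2}$. So $\bE[\sum_{k\leq n}e^{-S_k}\,|\,L_n\geq0]$ is bounded, and Jensen's inequality yields
\[
\bE[(1-s_n)^2]\geq cn^{-1/2}.
\]
If $r=1$, then $cn^{-1/2}\leq u_n\leq1$, and $Z$ is intermediately supercritical. If $r<1$, a telescoping sum and Jensen's inequality give
\[
1+c\sum_{n<N}u_n\geq\bE\Big[\prod_{n<N}\big(1+c(1-s_n)^2\big)\Big]\geq\exp(c'\sqrt N).
\]
So $u_n>1$ for some $n$. Since $R^nU_n\leq1$, this forces $R\gamma<1$.

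\paragraph{Example 2: a fourth behavior when (\ref{cond}) fails.}
Let $X$ take finitely many values, with $\P(X=\log2)>0$ and $\E[Xe^{-X/2}]=0$. Let $q$ be a distribution with mean $2$ and $q(k)\sim ck^{-2}(\log k)^{-3}$. For this distribution, $m-m(x)$ is of order $(\log x)^{-2}$. Given $X$, let $Q$ be geometric with mean $e^X$, except that $Q=q$ with a small probability $\eta>0$ when $X=\log2$. Then $p$ is bounded below and (\ref{cond}) fails.

We show that $Z$ is weakly supercritical. For $s=1-e^{-u}$, put
\[
g(s):=e^{3u/2}v(u),\qquad v(u):=(u+1+\max|X|)^{1/2},\qquad e^{-w}:=1-\epsilon(Q,e^{-u}).
\]
Then $1-f(s)=e^{-(u-X+w)}$ and $v(u-X+w)\leq e^{w/2}v(u-X)$. Hence
\[
g(f(s))\leq g(s)\,m^{-3/2}e^{2w}\,v(u-X)/v(u).
\]
If $Q$ is geometric, then $f'(s)=me^{-2w}$. If $Q=q$, then $f'(s)\leq m$, and $e^{2w}\leq1+C(1+u)^{-2}$ by (\ref{epsbound}) and the boundedness of $w$. Taylor's formula gives $\bE[v(u-X)]\leq v(u)(1-c(1+u)^{-2})$. Thus, if $\eta$ is small enough,
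\[
\gamma^{-1}\E[f'(s)g(f(s))]\leq g(s)\big(1-(c-C\eta)(1+u)^{-2}\big)\leq g(s)-c' .
\]
The nonnegative sequence $x_n:=\gamma^{-n}\E[f_{0,n}'(0)g(f_{0,n}(0))]$ therefore satisfies $x_{n+1}\leq x_n-c'u_n$. So $\sum u_n<\infty$ and $\varrho=\Lambda(0)$. By Theorem \ref{sharp}, $e^{\varrho n}\P_1(Z_n=1)$ is of none of the orders $1$, $n^{-1/2}$ and $n^{-3/2}$.

\paragraph{Example 3: a condition on $p$ is needed in the strongly supercritical case.}
For $l\geq1$, let $q_l$ be the distribution on $\{0,1,8^l\}$ with mean $2$ and $q_l(1)=2^{-l}$. Let $\P(Q=q_l)$ be proportional to $l^{-3}$. Then $X=\log2$ and $\Lambda(0)=\infty$, so $Z$ is strongly supercritical.

Since $\E|\log p|$ and $\E_1[Z_1\log^+Z_1]$ are finite, $2^{-n}Z_n$ has a positive limit with positive probability \cite{AK}. So $\P_1(1/C\leq2^{-n}Z_n\leq C)\geq c$ for large $n$. Given $Z_n=z$ in this range and $Q_{n+1}=q_n$, the next generation has size $1$ with probability $zq_n(1)q_n(0)^{z-1}\geq c$. Thus $\P_1(Z_{n+1}=1)\geq cn^{-3}$ and $\varrho=0$. But $\P_1(Z_n=1)\to0$, because the state $1$ is transient. The conclusion of Theorem \ref{main} (i) therefore fails.

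\end{document}
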